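\documentclass{amsart}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On spherical harmonics with prescribed nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J50. Secondary: 14P25, 33C55}

\begin{abstract}
We give a short proof of the theorem of Eremenko, Jakobson and
Nadirashvili that every antipodally symmetric system of $m$ disjoint
closed curves on $S^2$ is, up to homeomorphism, the nodal set of a
spherical harmonic of each degree $n=m,m+2,\ldots$. The proof is an
induction which inserts one pair of ovals at a time.
\end{abstract}

\maketitle

\section{Configurations of nodal curves}

By a {\em form} we mean a real homogeneous polynomial in $x,y,z$ of
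positive degree. A {\em spherical harmonic}, or {\em eigenfunction}, of
degree $n$ is the restriction of a harmonic form of degree $n$ to the
unit sphere $S^2$. We write $Z(f)$ for the zero set of a form $f$ on
$S^2$, and call $f$ {\em non-singular} if its restriction to $S^2$ has
no critical point in $Z(f)$. By Euler's identity, this means that
$f_x,f_y,f_z$ have no common zero on $S^2$.

The zero set of a non-singular form is a {\em configuration}: a finite
union $E$ of disjoint simple closed curves with $-E=E$. Components of
$S^2\setminus E$ will be called {\em regions}. Which configurations
come from eigenfunctions of a given degree? Stern \cite{Stern}, and
later Lewy \cite{Lewy}, obtained one curve in each odd degree and two
curves in each even degree; see \cite{BH} for the history and for
complete proofs along Stern's lines. Eremenko, Jakobson and
Nadirashvili \cite[Theorem 1.1]{EJN} extended this to all
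configurations whose number of curves is at most the degree and has
the same parity.

We say that two configurations are {\em equivalent}, $E_1\sim E_2$, if
$h(E_1)=E_2$ for some homeomorphism $h$ of $S^2$ which is {\em odd},
that is, $h(-p)=-h(p)$. Oddness is not required in \cite{EJN}, so the
following statement contains the one given there.

\begin{theorem}\label{main}
Let $E$ be a configuration of $m\geq1$ curves, and let $n\geq m$,
$n\equiv m\pmod 2$. Then $E\sim Z(f)$ for some non-singular
eigenfunction $f$ of degree $n$.
\end{theorem}

\begin{remark}
The proof in \cite{EJN} has three steps. The configuration is cut
along a suitable curve into two chord diagrams. The diagram is realized
by a harmonic polynomial in the plane, by means of a ramified covering
and the Uniformization theorem. This polynomial is then transplanted
to a small polar cap, and the rest of the hemisphere is analyzed on a
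different scale. The second step can also be deduced from Belyi's
theorem, or from the elementary realization theorem for noncrossing
matchings of Martin, Savitt and Singer \cite[\S3]{MSS}. The proof below
does not cut the sphere, and needs no theorem on chord diagrams and no
matching of two scales. Apart from two explicit starting forms, it
never has to trace a nodal line.
\end{remark}

We deduce Theorem \ref{main} from a statement about another class of
forms. Put $\zeta=x+iy$. A form $U$ of degree $n$ is {\em planar} if
$$
U=\Im P,\qquad P=\sum_{k=0}^n a_k\zeta^kz^{n-k},\qquad
a_k\in\mathbf{C},\quad a_n\neq0 .
$$
Such a form satisfies $U_{xx}+U_{yy}=0$. A closed topological disc
$D\subset S^2$ is {\em free} for a configuration $E$ if it is disjoint
from $E$ and from $-D$. In this case we set
$$
E+D=E\cup\partial D\cup(-\partial D).
$$

\begin{theorem}\label{insert}
Let $U$ be a non-singular planar form of degree $n$, and $\Omega$ a
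region of $Z(U)$. Then there are a free disc $D\subset\Omega$ and a
non-singular planar form $V$ of degree $n+2$ such that
$Z(V)\sim Z(U)+D$.
\end{theorem}

This is proved in section \ref{sec:insert}, where we take
$V=\Im\left[(z^2-\epsilon\zeta^2)P\right]$ and join $V$ by a segment of
non-singular forms to the product of $U$ with a real quadratic form.

\begin{remark}
The idea of starting from harmonic polynomials in two variables is
taken from \cite{EJN}; Lemma \ref{stretch} below is a projective
version of the rescaling used there. Multiplication by a factor with a
distant root is the inductive step of \cite{MSS}. Our two starting
forms imitate Stern's examples, and the comparison with a reducible
curve goes back to the constructions of Harnack and Hilbert, see
\cite{Viro}. What appears to be new is the segment just mentioned, and
the treatment of the rescaling as a regular perturbation on the whole
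sphere.
\end{remark}

Besides the Jordan curve theorem and Brouwer's fixed point theorem, we
use the Schoenflies theorem \cite{Thomassen}: a homeomorphism between
two simple closed curves in the plane (or sphere) extends to the plane
(or sphere). It has the usual consequence that any closed disc in the
plane is carried onto any other by a homeomorphism equal to the
identity outside a compact set. The next lemma is standard; we prove it
in order to check oddness.

\begin{lemma}\label{standard}
{\rm i)} If $f_t$, $0\leq t\leq T$, is a smooth family of non-singular
forms of the same degree, then $Z(f_0)\sim Z(f_T)$.

{\rm ii)} If $D_1,D_2$ are free discs in the same region of a (possibly
empty) configuration $E$, then $E+D_1\sim E+D_2$.
\end{lemma}

{\em Proof.} i) Let $\nabla$ be the gradient on $S^2$. The vector field
$-\dot f_t\nabla f_t/(f_t^2+|\nabla f_t|^2)$ is smooth and invariant
under the antipodal map, so its flow is odd. The value $g(t)$ of $f_t$
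along a trajectory satisfies
$\dot g=\dot f_t\,g^2/(f_t^2+|\nabla f_t|^2)$, so it vanishes either
for all $t$ or for none.

ii) If both discs lie in the interior of one free disc $B$, carry
$D_1$ onto $D_2$ by a homeomorphism supported in $B$, and copy it to
$-B$ by symmetry. By the Schoenflies theorem every free disc lies in
the interior of a larger one, so it may be replaced by a small round
disc about any of its interior points. The class of $E+D$, for a small
round disc $D$, is a locally constant function of the center, hence
constant on the region.
\qed
\vspace{.1in}

Planar forms lead to eigenfunctions through a change of scale along the
$z$-axis.

\begin{lemma}\label{stretch}
For every non-singular planar form $U$ there is a non-singular harmonic
form $f$ of the same degree with $Z(f)\sim Z(U)$.
\end{lemma}

{\em Proof.} The operator
$L=\partial_x^2+\partial_y^2=4\partial_\zeta\partial_{\bar\zeta}$ maps
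homogeneous polynomials of degree $n$ onto those of degree $n-2$, as
one sees on the monomials $\zeta^a\bar\zeta^bz^c$. Let $R$ be a real
linear right inverse, and for small $t$ put
$$
U_t=(1+t^2R\,\partial_z^2)^{-1}U .
$$
Then $(L+t^2\partial_z^2)U_t=LU=0$, so $f(x,y,z)=U_t(x,y,tz)$ is
harmonic. Non-singularity is an open condition and $U_0=U$, so for
small $t>0$ the form $U_t$ is non-singular, and $Z(U_t)\sim Z(U)$ by
Lemma \ref{standard} i). Finally, $f$ differs from $U_t$ by an
invertible linear substitution, which preserves non-singularity and
induces an odd homeomorphism of the sphere.
\qed
\vspace{.1in}

{\em Proof of Theorem \ref{main}.} By Lemma \ref{stretch} it is enough
to realize $E$ by a non-singular planar form of degree $n$. We do this
by induction on $m$.

Among the closed discs bounded by curves of $E$ choose one, $D$, which
is minimal under inclusion. The interiors of $D$ and $-D$ are regions,
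and they are distinct by Brouwer's theorem. If
$\partial D=-\partial D$, then $D\cup(-D)=S^2$ and $m=1$. Otherwise $D$
and $-D$ are disjoint, and
\begin{equation}\label{peel}
E=E'+D,\qquad\text{where $E'$ is a configuration of $m-2$ curves.}
\end{equation}
Away from the poles we use the coordinates $\phi=\arg\zeta$ and
$s=z/|\zeta|$.
\vspace{.1in}

{\em Case $m=1$.} Two antipodal points divide $E$ into two arcs, which
the antipodal map interchanges, since it has no fixed point. So there
is an odd homeomorphism of $E$ onto the equator. Extend it to $D$ by
the Schoenflies theorem, and to $-D$ by symmetry. Thus all
configurations of one curve are equivalent, and one example for each
odd $n$ suffices. Take the planar form
$$
U=z^n-\Re\zeta^n .
$$
It is non-singular, because $U_z=nz^{n-1}$ and
$U_x-iU_y=-n\zeta^{n-1}$. Its zero set is the graph
$s=(\cos n\phi)^{1/n}$, a single closed curve.
\vspace{.1in}

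{\em Case $m=2$.} All such configurations are equivalent, by
\eqref{peel} and Lemma \ref{standard}~ii). For even $n$ take the planar
form
$$
U=yz^{n-1}-\Re\zeta^n .
$$
If $U_z=0$, then $y=0$ or $z=0$, and in either case
$U_x-iU_y=-n\zeta^{n-1}-iz^{n-1}$ is nonzero on $S^2$. So $U$ is
non-singular. On the circle $y=0$ it vanishes only at the poles. In the
hemisphere $y>0$ its zero set is the graph
$$
s=(\cos n\phi/\sin\phi)^{1/(n-1)},\qquad 0<\phi<\pi,
$$
both ends of which tend to the north pole. Hence $Z(U)$ consists of
this closed curve and its antipodal image, which is disjoint from it.
\vspace{.1in}

{\em Case $m\geq3$.} Take $E'$ from \eqref{peel}. By induction,
$h(E')=Z(U)$ for an odd homeomorphism $h$ and a non-singular planar
form $U$ of degree $n-2$. Apply Theorem \ref{insert} to the region
containing the free disc $h(D)$. By Lemma \ref{standard} ii), the
resulting form $V$ of degree $n$ satisfies
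$Z(V)\sim Z(U)+h(D)=h(E)$.
\qed

\section{Insertion of a pair of ovals}\label{sec:insert}

In this section a prime denotes $\partial/\partial\phi$. Let $U=\Im P$
be a planar form of degree $n$. On the equator $z=0$ we have
$P=a_ne^{in\phi}$, and therefore
\begin{equation}\label{equator}
P\neq0,\qquad P'=inP,\qquad U'=n\Re P .
\end{equation}
In particular, $U$ and $U'$ have no common zero there.
\vspace{.1in}

{\em Proof of Theorem \ref{insert}.} First, $\Omega$ meets the equator.
Otherwise its closure would miss the equator too, since $Z(U)$ crosses
the equator transversally. Central projection to the plane $z=1$ would
then turn $\Omega$ into a bounded domain, with the harmonic function
$U(x,y,1)$ vanishing on the boundary but not inside. This contradicts
the maximum principle.

Rotations about the $z$-axis preserve planar forms, so we may assume
that $(1,0,0)\in\Omega$. Fix $M>1$ so large that $\Omega$ contains the
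equatorial arc $J=\{z=0,\ x>0,\ x^2\geq My^2\}$. Then $U$ has no zeros
on $J\cup(-J)$, that is,
\begin{equation}\label{zeros}
x^2<My^2\quad\text{at every zero of $U$ on the equator.}
\end{equation}
For $0\leq t\leq1$ and $\epsilon>0$ put
$$
w=t\zeta^2+(1-t)(x^2-My^2),\qquad W=\Im(wP),\qquad
V_t=z^2U-\epsilon W .
$$
The form $V_1=\Im\left[(z^2-\epsilon\zeta^2)P\right]$ is planar of
degree $n+2$, while
$$
V_0=\left(z^2-\epsilon(x^2-My^2)\right)U .
$$
The elliptic discs $D=\{x>0,\ z^2\leq\epsilon(x^2-My^2)\}\subset S^2$
decrease to $J$ as $\epsilon\to0$. So for small $\epsilon$ the disc $D$
is free and lies in $\Omega$, and $Z(V_0)=Z(U)+D$. By Lemma
\ref{standard}~i), we may take $V=V_1$ once we show that, for small
$\epsilon$, all the forms $V_t$ are non-singular.

Suppose not. Then there are $\epsilon_k\to0$, $t_k\to t$ and points
$p_k\to p$ of $S^2$ such that $p_k$ is a critical zero of $V_{t_k}$
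with $\epsilon=\epsilon_k$. The point $p$ is a critical zero of $z^2U$,
so it lies on the equator, as $U$ is non-singular. Use $(\phi,z)$ as
coordinates on $S^2$ near $p$, and put
$\lambda_k=z(p_k)^2/\epsilon_k$. The vanishing of $V_{t_k}$, $V_{t_k}'$
and $z\,\partial_zV_{t_k}$ at $p_k$ reads
$$
\lambda_kU=W,\qquad \lambda_kU'=W',\qquad
2\lambda_kU=z\,(W_z-\lambda_kU_z).
$$
Since $U(p)$ and $U'(p)$ are not both zero, the first two equations
show that $\lambda_k$ has a finite limit $\lambda\geq0$. The third then
gives $\lambda U(p)=0$. Thus, at the point $p$,
\begin{equation}\label{limit}
W=\lambda U=0,\qquad W'=\lambda U' .
\end{equation}
To see that this is impossible, write $b=t+(1-t)M\geq1$. On the equator,
$$
w=x^2-by^2+2itxy,\qquad w'=-2(1+b)xy+2it(x^2-y^2),
$$
and $W'=\Im\left[(w'+inw)P\right]$ by \eqref{equator}. From now on
everything is evaluated at $p$.
\vspace{.1in}

{\em Case i): $U(p)=0$.} Then $P$ is real and nonzero, and
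\eqref{limit} becomes
$$
txy=0,\qquad n(x^2-by^2)+2t(x^2-y^2)=n\lambda\geq0 .
$$
By \eqref{zeros} we have $y\neq0$, so $x=0$ or $t=0$. The left side of
the second equation equals $-nb-2t$ if $x=0$, and $n(x^2-My^2)$ if
$t=0$. Both numbers are negative, the latter by \eqref{zeros}. This is
a contradiction.
\vspace{.1in}

{\em Case ii): $U(p)\neq0$.} Then $\lambda=0$ and $W=W'=0$, so both
$wP$ and $(w'+inw)P$ are real. As $P\neq0$ and $x^2+y^2=1$, we get
$$
0=\Im\left[\bar w\,(w'+inw)\right]=2t(x^2+by^2)+n|w|^2 .
$$
Hence $t=0$ and $w=x^2-My^2=0$, so that $xy\neq0$. But then
$W'=-2(1+M)xy\,U\neq0$, again a contradiction.
\qed

\end{document}
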